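# Pure-minimal quotients from one lifting condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Thompson proved that every chain complex has a pure-acyclic pure subcomplex with pure-minimal quotient. We give a short proof directly from the definitions. It maximizes a subcomplex subject to one lifting condition on module homomorphisms, and all four conclusions of the theorem follow from that condition. The only result invoked is Zorn's lemma. We also show that the theorem implies the axiom of choice, so this input cannot be weakened.

## 1. The theorem

Let $R$ be any associative unital ring. Complexes are homologically indexed complexes of left $R$-modules, not necessarily bounded. **The letter $A$ always denotes a finitely presented $R$-module.** The definitions of [CT], written out, are as follows.

- A complex $X$ is *pure-acyclic* if every homomorphism $u\colon A\to X_{n-1}$ with $\partial u=0$ equals $\partial v$ for some $v\colon A\to X_n$. (The case $A=R$ says that $X$ is acyclic. The general case then says that the sequences $0\to \mathrm Z_n(X)\to X_n\to \mathrm Z_{n-1}(X)\to0$ are pure.)
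- A subcomplex $P\subseteq M$, or the sequence $0\to P\to M\to M/P\to 0$, is *pure* if every chain map $T\to M/P$ from a bounded complex $T$ of finitely presented modules lifts to a chain map $T\to M$.
- A complex is *pure-minimal* if $0$ is its only pure-acyclic pure subcomplex.
- A chain map $\pi\colon M\to N$ is a *pure quasi-isomorphism* if its cone is pure-acyclic. Here $(\operatorname{Cone}\pi)_n=N_n\oplus M_{n-1}$, with $\partial(b,c)=(\partial b+\pi c,\,-\partial c)$.

The central result of [CT] is the following.

**Theorem** ([CT, Theorem 5.1]). *Every $R$-complex $M$ has a subcomplex $P$ such that $P$ is pure-acyclic, $P$ is pure in $M$, the quotient $M/P$ is pure-minimal, and $M\to M/P$ is a pure quasi-isomorphism.*

## 2. Previous work and what is new

The simplest earlier proof I know is the original one; I have not been able to search the later literature. It applies Zorn's lemma to the pure-acyclic pure subcomplexes of $M$. This takes four closure arguments, since purity and pure-acyclicity are checked separately, first for unions and then for extensions. Besides three commutative diagrams, it uses these auxiliary results:

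1. Bounded complexes of finitely presented modules are finitely presented objects in the category of complexes [CH, Theorem 4.5].
2. Pure exact sequences of complexes are degreewise pure [CT, 2.4], which is deduced there from [GR] and [CH].
3. A degreewise pure epimorphism is a pure quasi-isomorphism exactly when its kernel is pure-acyclic [CT, Proposition 2.5].
4. Pure quasi-isomorphisms have the two-of-three property [CT, Lemma 2.7].

I keep the idea of choosing a maximal subcomplex. What is new is to run the entire argument on one pair of equations, $\pi x=y$ and $\partial x=z$, in an unknown module homomorphism $x$. Two closure checks then suffice, and both consist of replacing $y$ by a lift while leaving $z$ fixed. Results 1, 3 and 4 are neither used nor reproved, and what is needed of 2 takes one sentence. The proof uses no homology, long exact sequences or exactness of filtered colimits.

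The lifting condition itself is borrowed from homotopical algebra. For $A=R$ it is the classical description of trivial fibrations of complexes by lifting against the inclusions of spheres into discs [H, §2.3]. Its version for purity belongs to the relative theory of J. D. Christensen and Hovey [CHo]. No result from these sources is used.

## 3. Proof of the theorem

For a subcomplex $P\subseteq M$, let $\pi_P\colon M\to M/P$ be the quotient map. A *problem for $P$* is a pair of homomorphisms
$$
y\colon A\to M_n/P_n,\qquad z\colon A\to M_{n-1},\qquad\text{with}\quad \partial y=\pi_Pz,\quad \partial z=0,
$$
for some $A$ and $n$. A *solution* is a homomorphism $x\colon A\to M_n$ with
$$
\pi_Px=y,\qquad \partial x=z .
$$
Call $P$ *good* if every problem for $P$ has a solution.

**Step 1. There is a maximal good subcomplex.**

The zero subcomplex is good: take $x=y$. Let $U$ be the union of a nonempty chain of good subcomplexes, and let $(y,z)$ be a problem for $U$. Present $A$ by finitely many generators $a_j$ and finitely many relations $\sum_j r_{ij}a_j=0$, and let $m_j\in M_n$ represent $y(a_j)$. The finitely many elements
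$$
\sum_j r_{ij}m_j\qquad\text{and}\qquad \partial m_j-z(a_j)
$$
lie in $U$, hence in a single member $P$ of the chain. So $y'(a_j)=m_j+P_n$ defines a lift $y'$ of $y$ such that $(y',z)$ is a problem for $P$. Any solution of it solves $(y,z)$. Thus $U$ is good, and Zorn's lemma applies.

**Step 2. If $P$ is a maximal good subcomplex, then $M/P$ is pure-minimal.**

Let $Q/P$ be a pure-acyclic pure subcomplex of $M/P$, and let $(y,z)$ be a problem for $Q$. The maps $y$ and $\partial y$ form a chain map to $M/Q$ from the complex $A\xrightarrow{=}A$ in degrees $n$ and $n-1$, so by purity $y$ lifts to some $y'\colon A\to M_n/P_n$.

The map $\pi_Pz-\partial y'$ has values in $Q/P$ and is killed by $\partial$. By pure-acyclicity it equals $\partial w$ for some $w\colon A\to Q_n/P_n$. So $y'+w$ is a lift of $y$ such that $(y'+w,z)$ is a problem for $P$. Any solution of it solves $(y,z)$. Thus $Q$ is good, and maximality gives $Q=P$.

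**Step 3. Every good $P$ has the other three required properties.**

*$P$ is pure-acyclic.* If $z\colon A\to P_{n-1}$ satisfies $\partial z=0$, then a solution $x$ of the problem $(0,z)$ has values in $P_n$ and satisfies $\partial x=z$.

*$\pi_P$ is a pure quasi-isomorphism.* A map $(y,-z)\colon A\to(\operatorname{Cone}\pi_P)_n$ is killed by $\partial$ exactly when $(y,z)$ is a problem. A solution $x$ gives $(y,-z)=\partial(0,x)$.

*$P$ is pure in $M$.* Let $f\colon T\to M/P$ be a chain map, with $T$ a bounded complex of finitely presented modules. We need maps $g_i\colon T_i\to M_i$ with $\pi_Pg_i=f_i$ and $\partial g_i=g_{i-1}\partial$. Start with $g_i=0$ for $i\ll0$. Given the $g_i$ for $i<n$, the pair $(f_n,\,g_{n-1}\partial)$ is a problem with $A=T_n$, because
$$
\partial f_n=f_{n-1}\partial=\pi_Pg_{n-1}\partial
\qquad\text{and}\qquad
\partial g_{n-1}\partial=g_{n-2}\partial\partial=0 .
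$$
Let $g_n$ be a solution. This constructs the lift and proves the theorem. ∎

## 4. Two complements

Neither of the following is needed for the proof above.

**The good subcomplexes are exactly the pure-acyclic pure ones.** Step 3 gives one direction. For the other, apply the argument of Step 2 with $P=0$; maximality was used there only for the final equality. So the proof yields the same subcomplexes as [CT].

**The use of choice is unavoidable.** The next argument adapts a finite-support idea that goes back to Bleicher [B]. It uses the following published fact [J, Theorem 9.1]. In ZF, the axiom of choice follows from the axiom of multiple choice, which says that for every family of nonempty sets there is a function selecting a finite nonempty subset of each member.

**Proposition.** *In ZF, the theorem for two-term complexes over $\mathbb Q$ implies the axiom of choice.*

*Proof.* Let $(X_i)_{i\in I}$ be a family of nonempty sets, which we may assume disjoint. Let $M_1$ and $M_0$ be the $\mathbb Q$-vector spaces with bases $\bigcup_i X_i$ and $I$. Let $\partial\colon M_1\to M_0$ be the surjection sending each element of $X_i$ to $i$. Take $P$ as in the theorem and set $N=M/P$.

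Suppose $N_0\ne0$. Then some $v\in N_1$ has $\partial v\neq0$, and $K=(\mathbb Qv\to\mathbb Q\,\partial v)$ is a nonzero subcomplex of $N$ whose differential $K_1\to K_0$ is an isomorphism. It is good in $N$. Indeed, given a problem $(y,z)$, lift $y$ to $y'$ using a finite basis of $A$, write $z-\partial y'=\partial w$ with $w$ valued in $K$, and take $x=y'+w$. By Step 3, which makes only finitely many choices, $K$ is pure-acyclic and pure in $N$. This contradicts pure-minimality.

Hence $P_0=M_0$, and since $P$ is acyclic, $\partial\colon P_1\to M_0$ is bijective. The unique preimage of $i$ in $P_1$ has finite support, and its coefficients on $X_i$ sum to $1$. Intersecting this support with $X_i$ selects a finite nonempty subset of each $X_i$. So multiple choice holds, and with it the axiom of choice. ∎
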